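\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Lattice sampling and Fourier multipliers by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a regular fundamental domain for $2\pi\Z^n$. A theorem of Matei,
Meyer and Ortega-Cerd\`a says that the $L^p$ functions with spectrum in $K$ can
be stably sampled, or interpolated, on $\Z^n$ exactly when the indicator
function of $K$ is a Fourier multiplier in $L^p$. We give a short and
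self-contained proof by averaging over the translates of the lattice.
\end{abstract}

\maketitle

\section{Introduction}

A function $f\in L^2(\R)$ with spectrum in $[-\pi,\pi]$ is determined by its
values at the integers, and the $\ell^2$ norm of these values is $\|f\|_2$. This
is Shannon's theorem. It survives in $L^p(\R)$, $1<p<\infty$, with equivalent
norms in place of equal ones. In $L^2(\R^n)$ the interval may be replaced by any
fundamental domain $K$ for $2\pi\Z^n$.

In $L^p(\R^n)$ the shape of $K$ matters. Matei, Meyer and Ortega-Cerd\`a
\cite[Theorem 3.1]{MMO} showed that for regular $K$ both stable sampling and
stable interpolation on $\Z^n$ are equivalent to $\chi_K$ being a multiplier of
$\FL^p$. The aim of this note is a simpler proof of their theorem. It rests on
the identity
\begin{equation}\label{average}
\int_{[0,1]^n}\sum_{k\in\Z^n}|f(t+k)|^p\,dt=\|f\|_p^p .
\end{equation}
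Sampling and interpolation each give an inequality on every translate $t+\Z^n$,
and one integration in $t$ turns it into the multiplier inequality, with the
same constant.

The only earlier proof we know, that of \cite{MMO}, codes the samples by a
periodic distribution $G$ in the space $\mathcal F\ell^p$. It uses the Poisson
formula for distributions, a lemma on products with test functions, and a
localization lemma comparing multipliers of $\FL^p$ with maps from
$\mathcal F\ell^p$ to $\FL^p$. None of this is needed here. We keep from
\cite{MMO} only the Plancherel--P\'olya inequality and a density lemma, and we
prove both. Our argument also settles two points which are passed over there:
that the function with Fourier transform $\chi_KG$ belongs to $L^p$, and that it
is the only interpolant. Neither follows from the assumptions on $K$ alone
(Section~\ref{example}), and Lemma~\ref{null} lets us do without both.

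Integration over the translates of a lattice is a familiar way of comparing
operators on $\R^n$ and $\Z^n$, see \cite{AC}. The proof of Lemma~\ref{null}
adapts the transference arguments of de Leeuw \cite{dL} and Calder\'on \cite{C};
see also \cite[Chapter VII, \S3]{SW}. No result of these works is assumed. The
proof of the theorem is complete at the end of Section~\ref{result}.

\section{Bandlimited functions and their samples}

Throughout, $1<p<\infty$, $1/p+1/q=1$ and
$\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The \emph{spectrum} of $f$ is the
support of the distribution $\hat f$, and $\cS$ is the Schwartz class. The
compact set $K\subset\R^n$ is a \emph{fundamental domain} for $2\pi\Z^n$, that
is,
\[
\sum_{j\in\Z^n}\chi_K(\xi+2\pi j)=1\quad\text{almost everywhere.}
\]
We denote by $E^p_K$ the closed subspace of $L^p(\R^n)$ formed by the functions
with spectrum in $K$. We write $Sf=(f(k))_{k\in\Z^n}$, and $P$ is the orthogonal
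projection of $L^2$ onto $E^2_K$, so that $\widehat{Pg}=\chi_K\hat g$. The first
two lemmas are classical \cite{PP,PM}.

\begin{lemma}\label{PP}
The functions in $E^p_K$ are bounded and continuous, and
$\|Sf\|_p\le B\|f\|_p$ on $E^p_K$, where $B$ depends only on $K$.
\end{lemma}

\begin{proof}
Take $\phi\in\cS$ with $\hat\phi=1$ near $K$. Then $f=f*\phi$ is bounded and
continuous, and $|f(k)|^p\le\|\phi\|_1^{p-1}\int|f(x)|^p|\phi(k-x)|\,dx$ by
H\"older's inequality. Summing over $k$ gives the claim with
$B=\sup_x\sum_k|\phi(k-x)|\ge\|\phi\|_1$.
\end{proof}

\begin{lemma}\label{L2}
The map $S:E^2_K\to\ell^2(\Z^n)$ is unitary. In particular
\begin{equation}\label{pairing}
\langle f,g\rangle=\langle f,Pg\rangle=\langle Sf,SPg\rangle,
\qquad f\in E^2_K,\ g\in L^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $K$ is a fundamental domain, the functions $e^{-ik\cdot\xi}$, $k\in\Z^n$,
form an orthonormal basis of $L^2(K,(2\pi)^{-n}d\xi)$. The coefficients of
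$\hat f$ in this basis are the numbers $f(k)$.
\end{proof}

\begin{definition}[\cite{MMO}]
The set $K$ is \emph{regular} if it is connected and if, near each boundary
point and in suitable coordinates, it coincides with
$\{\xi_n\ge A(\xi_1,\dots,\xi_{n-1})\}$ for some continuous function $A$.
\end{definition}

We assume that $K$ is regular. Its boundary is then covered by finitely many
graphs, so it has measure zero. The next lemma and the idea of its proof come
from \cite[Lemma 2.4]{MMO}.

\begin{lemma}\label{dense}
The space $E^2_K\cap E^p_K$ is dense in $E^p_K$.
\end{lemma}

\begin{proof}
Let $f\in E^p_K$. After applying a smooth partition of unity to $\hat f$, we may
suppose that the spectrum $L$ of $f$ lies in the interior of $K$ or in one
coordinate patch. There is then a vector $v$ such that $L+\e v$ is interior to
$K$ for all small $\e>0$. Take $\psi\in\cS$ with compact spectrum and
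$\psi(0)=1$. The function $\psi(\delta x)e^{i\e v\cdot x}f(x)$ belongs to
$E^2_K\cap E^p_K$ when $0<\delta<\delta(\e)$. It tends to $f$ in $L^p$ as
$\e,\delta\to0$, by dominated convergence.
\end{proof}

The following terminology goes back to Landau \cite{L}.

\begin{definition}
The lattice $\Z^n$ is a set of \emph{stable sampling} for $E^p_K$ if
$\|f\|_p\le C\|Sf\|_p$ for some $C$ and all $f\in E^p_K$. It is a set of
\emph{stable interpolation} if $S$ maps $E^p_K$ onto $\ell^p(\Z^n)$.
\end{definition}

\section{The result}\label{result}

The function $\chi_K$ is a \emph{multiplier of $\FL^p$} if
$\|Pg\|_p\le M\|g\|_p$ for some $M$ and all $g\in C_c^\infty(\R^n)$. The least
such $M$ is its norm. Since $P$ is self-adjoint, the property and the norm are
the same for $p$ and for $q$.

The set $Z=\partial K+2\pi\Z^n$ is closed and has measure zero. We put
\[
\cD=\{g\in\cS:\ \hat g\in C_c^\infty(\R^n\setminus Z)\}.
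\]
This class is invariant under translations and under multiplication by
$e^{2\pi ij\cdot x}$, $j\in\Z^n$. It is also invariant under $P$, because
$\chi_K$ is locally constant outside $Z$. Although $\cD$ need not be dense in
$L^p$, it is large enough to test the multiplier inequality.

\begin{lemma}\label{null}
If $\|Pg\|_p\le C\|g\|_p$ for all $g\in\cD$, then $\chi_K$ is a multiplier of
$\FL^p$ of norm at most $C$.
\end{lemma}

\begin{proof}
Let $g\in C_c^\infty$ be supported in $Q=(-\pi N,\pi N)^n$, and let
$\Lambda_\theta=\theta+N^{-1}\Z^n$. The Fourier series of
$e^{-i\theta\cdot x}g$ on $Q$ gives the uniformly convergent expansion
\[
g(x)=\frac1{|Q|}\sum_{\xi\in\Lambda_\theta}\hat g(\xi)e^{i\xi\cdot x},
\qquad x\in Q.
\]
Let $h_\theta$ be the finite sum of the terms with $\xi\in K$, and let $u$ be
any finite partial sum containing these terms. Both are defined on $\R^n$, and
$|h_\theta|$ and $|u|$ are $2\pi N\Z^n$-periodic.

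For almost every $\theta$ the set $\Lambda_\theta$ misses $Z$. Fix such a
$\theta$. Take $\psi\in\cS$ with $\|\psi\|_p=1$ and with spectrum in a ball about
$0$ whose radius is less than the distance from $Z$ to the frequencies of $u$.
For every $y$ the function $\psi\,u(\cdot+y)$ then belongs to $\cD$, and $P$
maps it to $\psi\,h_\theta(\cdot+y)$. Hence
\[
\int_{\R^n}|\psi(x)|^p|h_\theta(x+y)|^p\,dx
\le C^p\int_{\R^n}|\psi(x)|^p|u(x+y)|^p\,dx .
\]
Integration over $y\in Q$ gives $\|h_\theta\|_{L^p(Q)}\le C\|u\|_{L^p(Q)}$.
Letting $u$ tend to $g$ on $Q$, we get $\|h_\theta\|_{L^p(Q)}\le C\|g\|_p$.

The mean of $h_\theta(x)$ over $\theta\in[0,1/N]^n$ is
$(2\pi)^{-n}\int_K\hat g(\xi)e^{i\xi\cdot x}d\xi=Pg(x)$. Therefore
$\|Pg\|_{L^p(Q)}\le C\|g\|_p$, and we let $N\to\infty$.
\end{proof}

\begin{theorem}[Matei, Meyer, Ortega-Cerd\`a]\label{main}
Let $1<p<\infty$. For a regular compact fundamental domain $K$ of $2\pi\Z^n$,
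the following are equivalent.
\begin{itemize}
\item[(a)] $\chi_K$ is a multiplier of $\FL^p$.
\item[(b)] $\Z^n$ is a set of stable sampling for $E^p_K$.
\item[(c)] $\Z^n$ is a set of stable interpolation for $E^p_K$.
\item[(d)] $S:E^p_K\to\ell^p(\Z^n)$ is an isomorphism.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (d) implies (b) and (c).

\smallskip
(a)$\Rightarrow$(d). Let $M$ be the multiplier norm. For $g\in C_c^\infty$,
Lemma~\ref{PP} gives $\|SPg\|_q\le BM\|g\|_q$. By \eqref{pairing} and duality,
\[
\|f\|_p\le BM\|Sf\|_p,\qquad f\in E^2_K .
\]
Thus $S$ is bounded above and below on $E^2_K\cap E^p_K$. By Lemma~\ref{L2} and
the same inequality, the image of this space contains all finitely supported
sequences. So $S$ maps its closure isomorphically onto $\ell^p$, and this
closure is $E^p_K$ by Lemma~\ref{dense}.

\smallskip
(b)$\Rightarrow$(a). Let $g\in\cD$ and $f_j=P(e^{-2\pi ij\cdot x}g)$,
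$j\in\Z^n$. These are Schwartz functions with spectrum in $K$, and only finitely
many are nonzero. Since the translates of $K$ tile $\R^n$, we have
$g(x)=\sum_je^{2\pi ij\cdot x}f_j(x)$. Freeze the exponentials at $x=t$ and put
\[
F_t(x)=\sum_je^{2\pi ij\cdot t}f_j(x).
\]
Then $F_t\in E^p_K$, $F_t=g$ on $t+\Z^n$, and $\int_{[0,1]^n}F_t\,dt=f_0=Pg$. We
use Jensen's inequality, then (b) for $F_t(\cdot+t)$, and then \eqref{average}:
\[
\|Pg\|_p^p\le\int_{[0,1]^n}\|F_t\|_p^p\,dt
\le C^p\int_{[0,1]^n}\sum_k|g(t+k)|^p\,dt=C^p\|g\|_p^p .
\]
Lemma~\ref{null} gives (a).

\smallskip
(c)$\Rightarrow$(a). By the open mapping theorem there is a $C$ such that each
$a\in\ell^p$ equals $Sf$ for some $f\in E^p_K$ with $\|f\|_p\le C\|a\|_p$. Let
$g\in\cD$. As $Pg\in\cS$, the identity \eqref{pairing} extends by continuity to
all $f\in E^p_K$ (Lemmas~\ref{PP} and \ref{dense}). Hence
\[
|\langle a,SPg\rangle|=|\langle f,g\rangle|\le C\|a\|_p\|g\|_q ,
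\]
which means that $\|SPg\|_q\le C\|g\|_q$. Applied to $g(\cdot+t)$, this reads
\[
\sum_k|Pg(t+k)|^q\le C^q\|g\|_q^q ,
\]
and \eqref{average} yields $\|Pg\|_q\le C\|g\|_q$. By Lemma~\ref{null}, $\chi_K$
is a multiplier of $\FL^q$, hence of $\FL^p$.
\end{proof}

The proof also compares the constants: $M\le\|S^{-1}\|\le BM$.

\section{An example}\label{example}

The following domain shows the role of Lemma~\ref{null}. Let
\[
K=\{\xi\in\R^2:\ |\xi_1|\le\pi,\ |\xi_2-\xi_1^2|\le\pi\}.
\]
It is a regular fundamental domain for $2\pi\Z^2$. The function in $E^2_K$ which
equals $1$ at the origin and $0$ on the rest of $\Z^2$ has Fourier transform
$\chi_K$. It is
\[
s(x)=\frac{\sin\pi x_2}{2\pi^2x_2}\,I(x),\qquad
I(x)=\int_{-\pi}^{\pi}e^{i(x_1t+x_2t^2)}\,dt .
\]
By van der Corput's lemma and stationary phase \cite[Chapter VIII, \S1]{S}, we
have $I(x)=O(|x|^{-1/2})$, and $|I(x)|\ge c|x_2|^{-1/2}$ for large $x$ with
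$|x_1|\le|x_2|$.

The lower bound shows that $s\notin L^p$ for $p\le4/3$. So (b) cannot be applied
directly to the natural interpolant, even of a finitely supported sequence.

The upper bound shows that $w(x)=\sin(\pi x_2)I(x)$ lies in $L^p$ for $p>4$. This
function vanishes on $\Z^2$ and has spectrum in $\partial K$. So an interpolant
provided by (c) cannot be assumed to be the natural one. Moreover $w$
annihilates $\cD$, which is therefore not dense in $L^p$ for $p<4/3$.

\section{Irregular domains}

Most of the argument does not depend on the regularity of $K$.

\begin{corollary}
For any compact fundamental domain $K$ one has
\textup{(b)}$\Rightarrow$\textup{(a)}$\Leftrightarrow$\textup{(c)}. If $p\le2$,
all four properties are equivalent.
\end{corollary}

\begin{proof}
The union of the translates of $K$ is closed and of full measure, so it is
$\R^n$. By local finiteness each point of $\partial K$ lies in a second
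translate, and thus $|\partial K|=0$.

It remains to examine the two uses of Lemma~\ref{dense}. Without it, the proof
of (a)$\Rightarrow$(d) still gives (c). It also gives (d) when $p\le2$, since
then $E^p_K\subset L^p\cap L^\infty\subset L^2$.

In (c)$\Rightarrow$(a) we need \eqref{pairing} for $f\in E^p_K$ and $g\in\cD$.
The first equality holds because the spectrum of $g-Pg$ misses $K$. The spectrum
of $Pg$ meets no other translate of $K$, so the spectrum of the Schwartz
function $f\,\overline{Pg}$ contains no nonzero point of $2\pi\Z^n$. The second
equality is then the Poisson formula for this function.
\end{proof}

For (a)$\Rightarrow$(b) some assumption on $K$ is necessary. Let $K$ be the
union of $[-\pi,\pi]^2$ and a disjoint circle. Then (a) holds, and the functions
with spectrum in the square already interpolate every sequence in $\ell^p$. For
$p>4$ the inverse Fourier transform of arc length on the circle is a further
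element of $E^p_K$, so $S$ is not injective.

\end{document}
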